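# Dictators are most informative over large alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the $q$-ary analogue of the Courtade–Kumar inequality for all sufficiently large $q$, in every dimension and at every noise level. It follows from an exact isoperimetric theorem: in any product probability space, among sets of a given small measure, sets depending on one coordinate retain the most entropy under noise. We also prove the fixed-mean conjecture of Kramer and Saglam outside a compact subset of its open parameter square. The method is a maximum principle in which the function is fixed and the underlying measure varies. No computer verification is used.

## 1. Introduction

Let $X$ have law $\pi=\pi_1\otimes\dots\otimes\pi_n$ on an arbitrary product space, and let $\rho\in[0,1]$. Obtain $Y$ by independently keeping each coordinate with probability $\rho$ and resampling it with probability $p=1-\rho$. Write $T_\rho f(y)=\mathbb E[f(X)\mid Y=y]$. For the uniform measure on $[q]^n$ this is the $q$-ary symmetric channel.

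Put $\Phi(x)=x\log x$, with natural logarithms. A *dictator* is a function or set that depends on one coordinate. For a dictator set $A$ of measure $\alpha$, the quantity $\mathbb E\,\Phi(T_\rho1_A)$ equals
$$\Psi(\alpha)=\alpha\,\Phi(\rho+p\alpha)+(1-\alpha)\,\Phi(p\alpha).$$

### Previous results

Courtade and Kumar [1] conjectured that, on the uniform binary cube, dictators maximize $I(f(X);Y)$ among Boolean functions. Samorodnitsky [2] proved this at high noise. The full conjecture was proved in 2026 by Ky and Tran [3], Chen et al. [4], Mahdavifar and Beirami [5], Kramer and Saglam [6], and OpenAI [7]. Yu [8] then proved the stronger one-sided bound $\mathbb E\,\Phi(T_\rho1_A)\le\Psi(1/2)$ for balanced subsets of the cube.

All these results concern uniform bits and a one-bit output. The most direct extension to longer outputs is false: for large $k$, reporting $k$ coordinates is not the best $k$-bit summary of a binary vector [5, 9].

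Kramer and Saglam [6] conjectured that, under resampling noise on $[0,1]^n$, dictators are the most informative bits *for every prescribed mean*. On general product spaces, the best earlier bound I know is the consequence $I(f(X);Y)\le\rho H(f(X))$ of Shearer's inequality. Dictators do not attain it when $0<\rho<1$.

### New results

The constants $c_0>0$ and $q_0$ below are absolute. They do not depend on the dimension, the space or the noise.

**Theorem 1.** *Let $f$ take at most $q\ge2$ values on a product probability space. If $q\ge q_0$, or if $\rho\le c_0$, then*
$$I(f(X);Y)\le \log q+\Phi(\rho+p/q)+(q-1)\Phi(p/q).$$
*On a finite space with $0<\rho<1$, equality holds exactly for dictators that are uniformly distributed on $q$ values.*

In particular, for $q\ge q_0$, uniform $X\in[q]^n$ and every $f:[q]^n\to[q]$,
$$I(f(X);Y)\le I(X_1;Y_1)\qquad(0\le\rho\le1).$$

**Theorem 2.** *Let $A$ have measure $\alpha$ in a product probability space. If $\min(\alpha,\rho)\le c_0$, then*
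$$\mathbb E\,\Phi(T_\rho1_A)\le\Psi(\alpha).$$
*On a finite space with $0<\rho<1$, equality holds only for dictators.*

**Theorem 3.** *The Kramer–Saglam inequality*
$$I(1_A(X);Y)\le\Psi(\alpha)+\Psi(1-\alpha)-\Phi(\alpha)-\Phi(1-\alpha)$$
*holds on every product probability space whenever $\min(\alpha,1-\alpha,\rho,1-\rho)\le c_0$.*

**What remains open.** I do not prove Theorem 1 for $3\le q<q_0$ and $\rho>c_0$, nor the Kramer–Saglam conjecture in the remaining central square. The value of $q_0$ given by the proof is enormous.

### Method

Small sets in general product spaces present two obstacles. There is no uniform hypercontractive inequality. Also, a union of rare events on many coordinates has almost all its variance on level one, although it is far from every dictator.

We fix a putative counterexample and maximize its violation over $\rho$ *and over the product measure*. Stationarity in $\rho$ determines the entropy production, as in the differential arguments of [3, 5, 10]. Maximality in the measure bounds the same production in terms of the one-coordinate marginals of $f$. Level-one inequalities for these marginals then force $f$ to be a dictator.

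## 2. Preliminaries

Write $\operatorname{Ent}\varphi=\mathbb E\Phi(\varphi)-\Phi(\mathbb E\varphi)$ and
$$K(x,y)=x\log\frac xy-x+y=(x-y)^2\int_0^1\frac{(1-t)\,dt}{y+t(x-y)}.$$
The function $K$ is jointly convex and homogeneous, hence subadditive. Put
$$\ell(x)=\log\Big(1+\frac{\rho}{px}\Big),\qquad \Lambda=1+\log\frac1p,\qquad S(a)=p\,\Phi(a),\qquad J(a)=pa\int_a^1\ell .$$
Direct differentiation gives $(\Psi(a)/a)'=p(\ell(a)+1/a)$, and
$$\Psi=S-J,\qquad \partial_\rho\Psi(a)=a(1-a)\ell(a),\qquad \Psi''(a)=p\big(2\ell(a)-1+e^{-\ell(a)}+1/a\big).\tag{1}$$
The function $\ell$ decreases, and $\log\frac1p\le\ell(x)\le\log\frac1{px}$. Thus $J$ is nonnegative and concave, with $|J'|\le p\Lambda\le1$.

We use the inequalities of Han and Shearer, for $\varphi\ge0$:
$$\sum_i\operatorname{Ent}\mathbb E[\varphi\mid x_i]\le\operatorname{Ent}\varphi,\qquad \operatorname{Ent}T_\rho\varphi\le\rho\operatorname{Ent}\varphi.\tag{2}$$
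To recall the proof, let $\varphi_i=\mathbb E[\varphi\mid x_1,\dots,x_i]$. The chain rule and convexity of $K$ give $\operatorname{Ent}\mathbb E[\varphi\mid x_R]\le\sum_{i\in R}\mathbb EK(\varphi_i,\varphi_{i-1})$, with equality for $R=[n]$. Sum over singletons, or average over the set $R$ of kept coordinates.

For $\theta\in\{0,1\}$ let
$$F_\theta(x)=\Phi(x)+\theta\,\Phi(1-x).$$
Theorems 2 and 3 are bounds for $\mathbb EF_\theta(T_\rho f)$, where $f=1_A$.

### Reduction to increasing functions

By $L^1$ approximation it suffices to treat finite spaces. We represent each factor as $[0,1]$, partitioned into finitely many intervals, and use the compression of [1].

Fix $i$, write $v$ for the other coordinates, and let $\bar f(v)=\int_0^1f(x,v)\,dx$. Replace $f$ by $f^*(x,v)=1[x>1-\bar f(v)]$. Let $G,G^*,h$ be obtained from $f,f^*,\bar f$ by applying noise to $v$ only.

An average of sorted functions majorizes the corresponding average of unsorted functions. Hence $G^*(\cdot,v)$ majorizes $G(\cdot,v)$. Since $T_\rho f=\rho G+ph$, compression does not decrease $\mathbb EF_\theta(T_\rho f)$. Compressing every coordinate produces an increasing function on a finite product of chains, with the same mean.

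Equality cases pass back through this reduction. Suppose that $0<\rho<1$, that $f^*$ is a dictator, and that the functional did not increase. If $f^*$ does not depend on $x$, then $f=f^*$. Otherwise $h$ is constant, and strict convexity forces $G\in\{0,1\}$. This means that $f$ does not depend on $v$.

From now on $f$ is increasing and $\{0,1\}$-valued, with mean $\alpha\in(0,1)$. We put $L=\log(1/\alpha)$.

### Moves

Let $f_i(s)=\mathbb E[f\mid x_i=s]$, and put
$$W_1=\sum_i\operatorname{Var}f_i,\qquad W=\alpha(1-\alpha)-W_1=\Big\|f-\alpha-\sum_i(f_i-\alpha)\Big\|_2^2 .$$
If $W=0$, then $f$ is a dictator, because a sum of two nonconstant independent variables takes at least three values.

For a function $y$ on $[0,1]$ write $y^{[s]}=y(s)-\frac1s\int_0^sy$. Differentiating in the upper limit of integration gives
$$\int_0^ty^{[s]}z^{[s]}\,ds=\int_0^tyz-\frac1t\int_0^ty\int_0^tz.\tag{3}$$

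The *move* $(i,s)$ replaces $x_i$ by $\max(x_i,s)$. It changes the mean of $f$ to
$$a=\alpha+d,\qquad d=s f_i^{[s]},\qquad\text{and}\qquad f_i(s)\le a\le f_i(s)+\alpha .$$
Let $m$ be the measure $\sum_i ds/s^2$ on the moves with $d>0$. We regard $a$ and $d$ as functions of the move. By (3),
$$\int d^2\,dm=W_1.\tag{4}$$
We also have
$$\int K(a,\alpha)\,dm\le\operatorname{Ent}f,\tag{5}$$
and this holds for every nonnegative increasing $f$, Boolean or not. Indeed, put $j=f_i^{[s]}$ and $y=f_i(s)-j$. Monotonicity gives $\alpha\ge y+(1-s)j$, so $\alpha+tsj\ge y+tj$ for $0\le t\le1$. Hence $K(a,\alpha)/s^2\le K(f_i(s),y)$. The right side integrates over $s$ to $\operatorname{Ent}f_i$, and (2) gives (5).

## 3. The maximum principle

Fix $f$ on a finite product of chains, and let $F=F_\theta$. Let $U(a)=U(a,\rho)$ be continuous on $[0,1]^2$ and $C^2$ in the interior. The function
$$\mathcal G(\pi,\rho)=\mathbb E_\pi F(T_\rho f)-U(\mathbb E_\pi f,\rho)$$
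is continuous on the compact set of product measures and correlations. Here $T_\rho$ is defined using $\pi$.

Call $(\pi,\rho)$ a *contact point* for $(F,U)$ if

- $0<\alpha<1$ and $0<\rho<1$;
- $\pi$ maximizes $\mathcal G(\cdot,\rho)$;
- $\mathcal G\ge0$ and $\partial_\rho\mathcal G\ge0$ at $(\pi,\rho)$.

At such a point we discard the symbols of probability zero, so that $g=T_\rho f$ takes values in $(0,1)$. Write $\tilde a=\rho a+p\alpha$ and define
$$\Theta_U(a)=\frac{U(a)-U(\alpha)-U'(\alpha)d-K(a,\tilde a)}p .$$
Put $K_F(x,y)=K(x,y)+\theta K(1-x,1-y)$.

**Lemma 4.** *At a contact point there is a function $B$ on moves such that*
$$\partial_\rho U(\alpha)\le\int B\,dm,\qquad d\log\frac{\tilde a}\alpha\le B\le\Theta_U(a).\tag{6}$$
*Moreover, if $\mathbb E'$ and $g'$ denote the expectation and the noisy function for the measure after the move, then*
$$pB\le\mathbb E'\big[F(g')-K_F(g',g)\big]-U(\alpha)-U'(\alpha)d.\tag{7}$$

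*Proof.* Fix $i$ and put $w=\pi_i$. Let $G_x$ be the section $f(x,\cdot)$ after noise on the other coordinates. Set
$$h=\sum_xw_xG_x,\qquad g_x=\rho G_x+ph,\qquad \xi_x=F'(g_x).$$
For a probability vector $w'$ on the same symbols, let $\delta=\sum_x(w'_x-w_x)G_x$ and $d=\mathbb E\delta$. Then $g'=g+p\delta$. Stationarity in the direction $w'-w$ says
$$(\mathbb E'-\mathbb E)F(g)+p\,\mathbb E[\delta\xi]=U'(\alpha)d.\tag{8}$$
Define $B=(\mathbb E'-\mathbb E)[\delta\xi]$. Since $F(g')-K_F(g',g)=F(g)+p\delta\xi$, equation (8) gives
$$pB=\mathbb E'\big[F(g')-K_F(g',g)\big]-\mathbb EF(g)-U'(\alpha)d .$$
As $\mathcal G\ge0$, this proves (7).

Maximality gives $\mathbb E'F(g')-\mathbb EF(g)\le U(a)-U(\alpha)$. Also $\mathbb E'g'=a$ and $\mathbb E'g=\tilde a$, so Jensen's inequality gives $\mathbb E'K_F(g',g)\ge K(a,\tilde a)$. Therefore $B\le\Theta_U(a)$.

For the move $(i,s)$ we have $\delta=sG^{[s]}\ge0$ and $B=s^2\,\mathbb E[G^{[s]}\xi^{[s]}]$. By (3), the moves in coordinate $i$ contribute $\mathbb E[(G-h)\xi]$ to $\int B\,dm$. Summing over $i$,
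$$\int B\,dm=\partial_\rho\mathbb EF(g)\ge\partial_\rho U(\alpha).$$

For the lower bound on $B$, note that $g_x$ increases with $x$. Concavity of the logarithm gives
$$s\xi^{[s]}\ge\int_0^1\log\frac{g_s}{\min(g_x,g_s)}\,dx\ge\log\frac{g_s}{g_s-\rho\delta}\ge\log\Big(1+\frac{\rho\delta}h\Big),$$
because $g_s-\rho\delta=\int_0^1\min(g_x,g_s)\,dx\le h$. The function $\delta\log(1+\rho\delta/h)$ is jointly convex in $(\delta,h)$. Hence $B\ge d\log(1+\rho d/\alpha)$. ∎

### The function $\Theta$ for $U=S$ and $U=\Psi$

Write $\ell_\alpha=\ell(\alpha)$ and $\tilde x=\rho x+p\alpha$. Define
$$\psi(a)=\int_\alpha^a\frac{\rho(x-\alpha)}{x\tilde x}\,dx,\qquad \phi(a)=\psi(a)+\int_\alpha^a\big(\ell(x)-\ell_\alpha\big)\,dx .$$
Differentiation verifies the closed forms
$$p\psi(a)=\log\frac{\tilde a}\alpha-\rho\log\frac a\alpha,\qquad p\phi(a)=\frac{\Psi(a)}a-\frac{\Psi(\alpha)}\alpha+\log\frac{\tilde a}a-p\ell_\alpha d.$$
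They give
$$\Theta_S(a)=a\psi(a),\qquad \Theta_\Psi(a)=\ell_\alpha d^2+a\phi(a),\qquad \phi(1)=0.\tag{9}$$
The last identity uses $\Psi(\alpha)/\alpha=\log(\rho+p\alpha)-p(1-\alpha)\ell_\alpha$.

Since $J$ is concave, $\Theta_S\le\Theta_\Psi$. Since $\rho x/\tilde x\le1-p\alpha$ and $\tilde x\ge\alpha$,
$$a\psi(a)\le(1-p\alpha)K(a,\alpha),\qquad a\psi(a)\le\rho d^2/\alpha.\tag{10}$$
Finally, dividing by $a$ and differentiating shows that
$$M(a):=d\log\frac{\tilde a}\alpha-a\psi(a)=a\int_1^{a/\alpha}\frac{\log(1+\rho(t-1))}{t^2}\,dt\ \ge\ \frac{\rho d^2}{2a}.\tag{11}$$
The inequality follows from $\log(1+\rho(t-1))\ge\rho\log t\ge\rho(1-1/t)$.

By (1), (4), (6) and (9), a contact point for $(\Phi,\Psi)$ satisfies $\ell_\alpha W\le\int a\phi(a)\,dm$. The next two sections prove the opposite inequality in the ranges we need.

## 4. Level-one inequalities

Rubinstein and Safra [11] proved the following form of the Friedgut–Kalai–Naor theorem. If $Z=\sum_iZ_i$ is a sum of independent square-integrable variables, then for some $k$,
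$$\operatorname{Var}(Z)\,\operatorname{Var}\Big(\sum_{i\ne k}Z_i\Big)\le61440\;\mathbb E[Z^2]\,\operatorname{Var}|Z|.$$
Below, $C$ denotes an absolute constant that may change from line to line.

**Lemma 5.** $\displaystyle\int d^2(1-a)\,dm\le CW/\alpha$.

*Proof.* Take $Z=2\alpha-1+2\sum_i(f_i-\alpha)$. Then $\mathbb EZ^2\le1$ and $\operatorname{Var}|Z|\le4W$. Hence, for some $k$,
$$\sum_{i\ne k}\operatorname{Var}f_i\le \frac{CW}{\alpha(1-\alpha)}.$$
(When $W_1<\alpha(1-\alpha)/2$ this bound is trivial.) As $1-a\le1-\alpha$, the coordinates $i\ne k$ contribute at most $CW/\alpha$.

For coordinate $k$, write $y=f_k$ and $j_s=y^{[s]}$. The Hoeffding decomposition and monotonicity give
$$W\ge\mathbb E\operatorname{Var}_{x_k}f-\operatorname{Var}y=\iint_{t<s}(y_s-y_t)(1-y_s+y_t)\,dt\,ds\ge\int_0^1sj_s(1-y_s)\,ds .$$
For the move $(k,s)$ we have $1-a=s(1-y_s)+\int_s^1(1-y_t)\,dt$. Also $j_s\le1$, and (3) gives $\int_0^tj_s^2\,ds\le\int_0^t(y_t-y_s)^2\,ds\le tj_t$. So coordinate $k$ contributes at most $2W$. ∎

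For small sets we need the leading constants in the next lemma to be exactly $1$ and $L$.

**Lemma 6.** *Let $\alpha$ be sufficiently small, and put $\tau=\alpha^{1/5}$ and $\varepsilon=C\tau L$. Writing $K=K(a,\alpha)$, we have*
$$\int_{a\le\tau}K\,dm\le CLW,\qquad \int_{a\le\tau}d^2\,dm\le\varepsilon W,\tag{12}$$
$$\int_{a>\tau}a(1-a)\,dm\le(1+\varepsilon)W,\tag{13}$$
$$\int(1-a)K\,dm\le(L+C)W.\tag{14}$$

*Proof.* **Step 1: large marginals rarely occur together.** Let $k\in\{\tau/2,1/2\}$. Define
$$E_i=\{f_i>k\},\qquad t_i=\pi_i(E_i),\qquad t=\sum_it_i,\qquad N=\sum_i1_{E_i}.$$
Since $W_1\le\alpha$, we have $t\le2\alpha/k^2$. Let $\mu_i$ be the mean of $f_i$ on $E_i^c$, so that $0\le\alpha-\mu_i\le t_i$. Put
$$D=\sum_i\mathbb E[f_i(1-f_i);E_i],\qquad \nu=\mathbb E[f;N=0],\qquad V=\sum_i\mathbb E[(f_i-\mu_i)^2;E_i^c].$$
Call $(i,s)$ *low* if $s\notin E_i$. By (3), $V=\int_{\rm low}d^2\,dm$. We claim that
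$$D+\nu\le(1+C\alpha/k^3)(W+V).\tag{15}$$

Let $Z=\alpha+\sum_iz_i$, where $z_i=f_i-\alpha$ on $E_i$ and $z_i=\mu_i-\alpha$ elsewhere. Orthogonality gives $\mathbb E(f-Z)^2=W+V$. The left side of (15) is the expectation of
$$Q=f1_{N=0}+\sum_i1_{E_i}(f-f_i)^2 .$$
We compare $Q$ with $(f-Z)^2$ in four cases.

- If $N=0$, then $Z\le\alpha$, so $Q\le(1-\alpha)^{-2}(f-Z)^2$.
- If $N\ge1$ and $f=0$, then $Z\ge(1-\frac{\alpha+t}k)\sum_i1_{E_i}f_i$. So $Q\le(1+C\alpha/k^3)(f-Z)^2$.
- If $f=1$ and only $E_i$ occurs, then $Z\le f_i$, so $Q\le(f-Z)^2$.
- The event $\{f=1,N\ge2\}$ contributes at most $t\sum_i\mathbb E[1-f_i;E_i]\le tD/k$ to $\mathbb EQ$.

This proves (15).

**Step 2: the low moves when $W<\alpha/100$.** Take $k=1/2$ and put $H=\int_{\rm low}K\,dm$. The ratio $K/d^2$ decreases with $a$. It is at least $L-1$ for all moves, and at least $1.9L$ for low moves, which have $a\le0.51$. Thus (5) gives
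$$\alpha L\ge(L-1)W_1+0.9LV.$$
It follows that $V\le\alpha/20$. By (15), $\nu':=\mathbb E[f\mid N=0]\le\alpha/4$.

For a low move write $d=d_0+d_1$, according to the decomposition $f=f1_{N=0}+f1_{N\ge1}$. Both parts are nonnegative by monotonicity. Subadditivity gives
$$K(\alpha+d,\alpha)\le K(\alpha/2+d_0,\alpha/2)+d_1^2/\alpha .$$

For the first term, apply (5) to $f+\gamma$ under the product measure $\pi(\cdot\mid N=0)$, where $\gamma=\alpha/2-\nu'\ge\alpha/4$. This function has mean $\alpha/2$. The move $(i,s)$ becomes $(i,s/(1-t_i))$ and raises that mean by at least $d_0$. Therefore
$$\int_{\rm low}K(\alpha/2+d_0,\alpha/2)\,dm\le\frac{\operatorname{Ent}(f+\gamma\mid N=0)}{1-t}\le\frac{\nu'K(1+\gamma,\gamma)}{1-t}\le(L+C)\nu .$$

For the second term, let $P$ be the orthogonal projection of $f1_{N\ge1}$ onto the sums $\sum_iy_i(x_i)$ in which $y_i$ has mean zero and vanishes on $E_i$. By (3), $\int_{\rm low}d_1^2\,dm=\|P\|_2^2$. We have $\mathbb E[1_{N\ge1}P]=0$ and $\mathbb E[NP^2]\le t\|P\|_2^2$. Also $\pi(f=0,N\ge1)\le2D$. Hence
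$$\|P\|_2^2=-\mathbb E[(1-f)1_{N\ge1}P]\le\sqrt{2Dt}\,\|P\|_2 .$$
As $t\le8\alpha$, we obtain
$$H\le(L+C)\nu+16D.\tag{16}$$
Consequently $V\le H/(1.9L)\le0.53(\nu+D)$. Substituting this in (15) gives
$$D+\nu\le3W,\qquad V\le2W,\qquad H\le4LW.\tag{17}$$

**Step 3: proof of (12) and (13).** The first bound in (12) follows from (17) if $W<\alpha/100$, and from (5) otherwise. The second follows because $d^2\le2aK$.

Now use (15) with $k=\tau/2$. Its low moves have $a\le\tau$, so $D\le(1+C\tau L)W$. A move with $a>\tau$ has $s\in E_i$ and $s\ge1-t$, and it satisfies
$$a(1-a)\le(1+2\alpha/\tau)f_i(s)(1-f_i(s)).$$
Integration gives (13).

**Step 4: proof of (14).** We have $aK\ge d^2(L-1-\log(1/a))$. Since $a^2\log(1/a)\le a(1-a)$, the bounds (12) and (13) give $\int d^2\log(1/a)\,dm\le3W$.

If $W\ge\alpha/100$, then (4) and (5) give
$$\int(1-a)K\,dm\le\alpha L-(L-1)W_1+3W\le(L+C)W.$$
Otherwise take $k=1/2$ again. The low moves contribute at most $H-(L-1)V+3W$. The others contribute at most $(L+1)D$, by $K\le aL$ and the comparison used in Step 3. By (15)–(17), the total is at most
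$$L(D+\nu-V)+CW\le(L+C)W.\qquad∎$$

## 5. Contact points of small measure

The maximum of $\mathcal G$ might occur at a large value of $\alpha$. To prevent this, we will relax $\Psi$ very slowly as $\alpha$ grows. Let $c\in(0,1]$, and let $u:[0,1]\to[c,1]$ be smooth and nonincreasing, with
$$x|u'(x)|+x^2|u''(x)|\le\frac\eta{\log(1/x)}.\tag{18}$$
Define
$$U_0=S-uJ,\qquad U_1(a)=U_0(a)+u(a)\Psi(1-a).$$
These are at least the corresponding dictator values, and equal them where $u=1$.

**Proposition 7.**

(a) *There is an absolute $\alpha_1>0$ with the following property. Suppose that $\alpha\le\alpha_1$, $0<\rho<1$, and $\Theta_\Psi(a)\ge d\log(\tilde a/\alpha)$ for every move. Then $\int\Theta_\Psi\,dm\le\partial_\rho\Psi(\alpha)$, with strict inequality if $W>0$.*

(b) *Given $c,\rho_1>0$, there are $\eta,\alpha_2>0$ such that every contact point for $(F_\theta,U_\theta)$ with $\alpha\le\alpha_2$ and $\rho\ge\rho_1$ has $W=0$. For $\theta=1$ we assume that $\mathbb E\Phi(T_\rho f)\le U_0(\mathbb Ef)$ is already known for all product measures.*

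*Proof.* We prove both parts together. In (a) put $\Theta=\Theta_\Psi$, $u\equiv1$, $c=1$ and $\eta=\theta=0$. In (b) put $\Theta=B$. In both cases $\Theta\ge d\log(\tilde a/\alpha)$. Define
$$\lambda=\frac{\partial_\rho U_\theta(\alpha)}{\alpha(1-\alpha)}=u(\alpha)\ell_\alpha+(1-u(\alpha))\frac L{1-\alpha}+\theta u(\alpha)\ell(1-\alpha)\le L+2\Lambda .$$
By (4) and (6), it suffices to show that
$$\int(\Theta-\lambda d^2)\,dm\le\lambda'W\quad\text{for some }\lambda'<\lambda.\tag{19}$$

**Moves with $a\le\tau$.** We claim that
$$\Theta\le\lambda d^2+a\psi(a)+C\theta\Lambda d^2+C\eta\Lambda K/L.\tag{20}$$
Write $R_y=y(a)-y(\alpha)-y'(\alpha)d$. Then
$$R_{uy}=u(\alpha)R_y+(u(a)-u(\alpha))(y(a)-y(\alpha))+y(\alpha)R_u.\tag{21}$$
Both $y=J$ and $y=\Psi(1-\cdot)$ vanish at $0$ and satisfy $|y'|\le Cp\Lambda$ on $(0,1/2]$. On $[\alpha,\tau]$ we have $\log(1/x)\ge L/5$. So by (18), the last two terms of (21) have total absolute value at most
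$$\frac{C\eta p\Lambda}L\Big(d\log\frac a\alpha+K(\alpha,a)\Big)\le\frac{3C\eta p\Lambda}LK(a,\alpha).$$
By (9), $u(\alpha)\Theta_\Psi+(1-u(\alpha))\Theta_S\le\lambda d^2+a\psi(a)$. By (1), $R_{\Psi(1-\cdot)}\le Cp\Lambda d^2$. Since $\Theta\le\Theta_{U_\theta}$, this proves (20).

**Moves with $a>\tau$.** We claim that
$$\Theta\le\lambda\big(d^2+a(1-a)\big)-a\int_a^1(\psi'+c\,\ell)+2\theta\alpha(1-a).\tag{22}$$
Put $e=d^2+a(1-a)$, so that $e\ge a(1-2\alpha)$. Since $\phi(1)=0$ and $\psi(1)\le L-1+\alpha$, for small $\alpha$ we have
$$\Theta_\Psi=\ell_\alpha e-a\int_a^1(\psi'+\ell),\qquad \Theta_S\le\frac L{1-\alpha}\,e-a\int_a^1\psi' .$$
As $u'\le0$,
$$\Theta_{U_0}\le u(\alpha)\Theta_\Psi+(1-u(\alpha))\Theta_S+(u(\alpha)-u(a))\,a\int_a^1\ell .$$
This proves (22) for $\theta=0$.

For $\theta=1$ we use (7). The assumed bound and Jensen's inequality give
$$\mathbb E'[\Phi(g')-K(g',g)]\le U_0(a)-K(a,\tilde a).$$
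For the complementary term,
$$\mathbb E'[\Phi(1-g')-K(1-g',1-g)]=\mathbb E'[(1-g')\log(1-g)]-pd\le-pd .$$
Put $\bar\alpha=1-\alpha$. Using $u'\le0$ and $\Psi\le0$, we get
$$pB\le p\,\Theta_{U_0}-pd+u(\alpha)\big(\Psi'(\bar\alpha)d-\Psi(\bar\alpha)\big).$$
The formula for $(\Psi(x)/x)'$ gives
$$\frac{\Psi'(\bar\alpha)d-\Psi(\bar\alpha)}p=(\bar\alpha\ell(\bar\alpha)+1)d+(1-a)\int_{\bar\alpha}^1\Big(\ell(x)+\frac1x\Big)dx\le d+\ell(\bar\alpha)e+2\alpha(1-a),$$
because $\bar\alpha d+\alpha(1-a)=e$. This completes the proof of (22).

We now choose a small $p_2$ depending on $c$, then $\eta$, and finally the upper bound on $\alpha$.

**Case 1: $p\le p_2$.** Put $\kappa=\lambda-L-\frac c2\log\frac1p$. Since $\lambda\ge L+c\log(\rho/p)$, we have $0\le\kappa\le2\Lambda$. For $x\ge\tau$,
$$\psi'(x)=\frac1x-\frac\alpha{x\tilde x}\ge\frac1x-\frac{2\alpha}{\tau^2}.$$
Also
$$La(1-a)-a\log\frac1a\le(1-a)a\log\frac a\alpha\le(1-a)K+a(1-a).$$
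So (22) gives $\Theta-\lambda d^2\le(1-a)K+\kappa a(1-a)$ for $a>\tau$. For $a\le\tau$, (10) and (20) give
$$\Theta-\lambda d^2\le(1-a)K+(\tau+C\eta\Lambda/L)K+C\Lambda d^2 .$$
By Lemma 6, the integral in (19) is at most
$$\Big(\lambda-\frac c2\log\frac1p+C+C(\eta+\varepsilon)\Lambda\Big)W .$$
This proves (19) when $p_2$, $\eta$ and $\alpha$ are small enough.

**Case 2: $p\ge p_2$.** Now $\Lambda$ is bounded. Constants may depend on $p_2$, and in part (b) also on $\rho_1$. Put
$$\sigma=\frac\rho{\rho+p\alpha}=1-e^{-\ell_\alpha}.$$
Then $\sigma\le\lambda\le CL\sigma$. In (a) the upper bound follows from $\ell_\alpha\le(1+\ell_\alpha)\sigma$, and in (b) from $\sigma\ge\rho_1$. For $x\ge\tau$ we have $\psi'(x)\ge\sigma/2$. By (22) and (13), for small $\alpha$,
$$\int_{a>\tau}(\Theta-\lambda d^2)\,dm\le\Big(\lambda-\frac\sigma2+\frac{2\theta\alpha}\tau\Big)(1+\varepsilon)W\le\Big(\lambda-\frac\sigma4\Big)W.\tag{23}$$

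Suppose first that $\rho<\alpha^{9/10}$, which can happen only in (a). Then $\rho/\alpha\le2\sigma\alpha^{-1/10}$. By (20), (10) and (12), the moves with $a\le\tau$ contribute at most $2\sigma\alpha^{-1/10}\varepsilon W\le\sigma W/8$. This proves (19).

Suppose now that $\rho\ge\alpha^{9/10}$. We show that no move has $a\le\tau$, so that (23) finishes the proof. Every move satisfies $M(a)\le\Theta-a\psi(a)$.

If $a\le\min(\tau,\rho/L^2)$, then (11), (20) and $K\le2Ld^2/a$ give
$$\frac\rho2\le CLa+C\eta\le\frac{C\rho}L+C\eta .$$
This is impossible for small $\alpha$: in (a) we have $\eta=0$, and in (b) we choose $\eta$ small compared with $\rho_1$.

There remains the range $\rho/L^2<a\le\tau$. Then $\rho\le\tau L^2$, so we are in part (a). Put $r=\min(a/\alpha,1/\rho)$. Using $\log(1+x)\ge x-x^2/2$ in (11) gives
$$M(a)/a\ge\rho(\log r-2).$$
On the other hand, $a/\rho\le\alpha^{1/10}r$, so $1+a/\rho\le(L^2+1)\alpha^{1/10}r$. By (9),
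$$\frac{\Theta_\Psi-a\psi(a)}a\le\int_0^a\ell\le\frac\rho p\Big(1+\log\Big(1+\frac a\rho\Big)\Big)\le\frac\rho p\Big(\log r-\frac L{20}\Big).$$
Since $\log r\le L$ and $\rho L\le\tau L^3$ is small, the last expression is less than $\rho(\log r-2)$. This is a contradiction. ∎

## 6. Proofs of the theorems

In Steps 1–3, $\mathcal G\le0$ whenever $\alpha$ or $\rho$ lies in $\{0,1\}$, and also whenever $f$ is a dictator. Hence a positive maximum of $\mathcal G$ is a contact point with $W>0$.

### Step 1. High noise

Let $\alpha\ge\alpha_1$. The function
$$\phi'(x)=\frac{\rho(x-\alpha)}{x\tilde x}+\log\frac{p+\rho/x}{p+\rho/\alpha}$$
is smooth in $(x,\alpha,\rho)\in[\alpha_1,1]^2\times[0,1]$. It vanishes at $\rho=0$, and so does its $\rho$-derivative. Thus $|\phi'''|\le C\rho^2$.

Since $\phi(\alpha)=\phi'(\alpha)=\phi(1)=0$, the interpolation remainder formula gives $|\phi(a)|\le C\rho^2d^2(1-a)$. By (4), (9) and Lemma 5, there is an absolute constant $C_1$ with
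$$\int\Theta_\Psi\,dm\le\partial_\rho\Psi(\alpha)-(\ell_\alpha-C_1\rho^2)W\qquad(\alpha\ge\alpha_1).\tag{24}$$
As $\ell_\alpha\ge\log(1/p)$, we can choose $\rho_1\in(0,1/2)$ so that $\ell_\alpha>C_1\rho^2$ whenever $0<\min(\rho,p)\le\rho_1$.

Maximize $\mathcal G$ for $(\Phi,\Psi)$ over all product measures and all $\rho\le\rho_1$. At a contact point, (6) forces $W=0$. This follows from Proposition 7(a) if $\alpha\le\alpha_1$, and from (24) otherwise. So the maximum is not positive.

A point of equality with $0<\alpha<1$ and $0<\rho\le\rho_1$ is then itself a contact point, so $f$ is a dictator there. This proves Theorem 2 for $\rho\le\rho_1$. Applying it to $f$ and $1-f$ gives Theorem 3 in the same range.

### Step 2. A weaker bound for all parameters

Choose $c\in(0,1)$ with $cC_1<(1-c)\rho_1\alpha_1$. We claim that
$$\mathbb E\Phi(T_\rho f)\le S(\alpha)-cJ(\alpha)\qquad\text{for all }\alpha,\rho.\tag{25}$$
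Let $U=S-cJ=c\Psi+(1-c)S$, and consider a contact point for $(\Phi,U)$. By (5) and (10),
$$\int\Theta_S\,dm\le(1-p\alpha)\alpha L=\partial_\rho S(\alpha)-p\alpha^2L .$$
By (6), every move satisfies $\Theta_\Psi\ge\Theta_U\ge d\log(\tilde a/\alpha)$.

If $\alpha\le\alpha_1$ or $p\le\rho_1$, then Proposition 7(a) or (24) gives $\int\Theta_\Psi\,dm\le\partial_\rho\Psi(\alpha)$. Otherwise $p\alpha\ge\rho_1\alpha_1$, and (24) with $W\le\alpha L$ gives $\int\Theta_\Psi\,dm\le\partial_\rho\Psi(\alpha)+C_1\alpha L$.

In both cases $\int\Theta_U\,dm<\partial_\rho U(\alpha)$, contradicting (6). This proves (25).

### Step 3. Small sets

Take $\eta$ and $\alpha_2<1/e$ from Proposition 7(b), for the constants $c,\rho_1$ just chosen. Let $\chi:\mathbb R\to[c,1]$ be smooth and nondecreasing, equal to $c$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $u=c$ on $[\alpha_2,1]$, and
$$u(x)=\chi\Big(\eta'\log\frac{\log(1/x)}{\log(1/\alpha_2)}\Big)\qquad(x<\alpha_2).$$
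For small $\eta'>0$ this satisfies (18). It equals $1$ on some interval $[0,\alpha_0]$ with $\alpha_0>0$.

Maximize $\mathcal G$ for $(F_0,U_0)$ over all $\pi$ and $\rho$. A positive maximum must have $\rho>\rho_1$ by Step 1, and $\alpha<\alpha_2$ by (25). Proposition 7(b) excludes it. Hence
$$\mathbb E\Phi(T_\rho f)\le U_0(\alpha)\qquad\text{for all }\alpha,\rho.$$
For $\alpha\le\alpha_0$ the right side is $\Psi(\alpha)$. Equality with $0<\alpha\le\alpha_0$ and $\rho_1<\rho<1$ gives a contact point, and hence $W=0$. **This proves Theorem 2.**

Now repeat the argument for $(F_1,U_1)$. The extra hypothesis of Proposition 7(b) has just been proved. For $\alpha\ge\alpha_2$ there is no violation, by (25) applied to $f$ and to $1-f$, because $S-cJ\le c\Psi$. This proves Theorem 3 for $\alpha\le\alpha_0$, and by symmetry for $\alpha\ge1-\alpha_0$.

### Step 4. Low noise

Fix a small $p>0$ and put $\Lambda_0=\log(1/p)$. Let $F=F_1$ and $U(a)=\Psi(a)+\Psi(1-a)$. Suppose that $\mathcal G(\cdot,\rho)$ has a positive maximum. By Step 3, it occurs with $\alpha_0<\alpha<1-\alpha_0$. In this range,
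$$|U|+|U'|\le Cp\Lambda_0,\qquad U''\le p(4\Lambda_0+C).$$

Fix a coordinate $i$ and use the notation from the proof of Lemma 4. Here $\xi=\log\frac g{1-g}$. Since $ph\le g\le1-p(1-h)$ and $-h\le G_x-h\le1-h$, we have $(G_x-h)\xi\le\Lambda_0+1$. Equation (8), with $w'$ the point mass at a symbol $x$, therefore gives
$$\mathbb E[g_x(1-g_x)]\le-\mathbb EF(g_x)\le Cp\Lambda_0.\tag{26}$$

For symbols $x<y$ put
$$\delta=G_y-G_x\ge0,\qquad j=\mathbb E\delta=f_i(y)-f_i(x),\qquad Z=\xi_y-\xi_x\ge0.$$
Transfer mass from $x$ to $y$. The second derivative of $\mathcal G$ in this direction is nonpositive, so
$$2p\,\mathbb E[\delta Z]+p^2\,\mathbb E[\delta^2F''(g)]\le U''(\alpha)j^2.$$
In particular,
$$\mathbb E[\delta Z]\le(2\Lambda_0+C)j^2.\tag{27}$$
We also have the identity
$$\rho\delta=g_y-g_x=2\sinh(Z/2)\sqrt{g_x(1-g_x)g_y(1-g_y)}.$$
With (26) and Cauchy–Schwarz it gives, for every $z>0$,
$$\mathbb E[\delta Z]\ge zj-z\,\mathbb E[\delta;Z<z]\ge zj-Cp\Lambda_0z^2e^{z/2}.$$

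Let $\gamma=\alpha_0(1-\alpha_0)/2$. If $0<j\le1-\gamma$, the choice $z=2(1+\gamma)\Lambda_0j$ yields
$$\mathbb E[\delta Z]\ge\big(2(1+\gamma)\Lambda_0-C\Lambda_0^3p^{\gamma^2}\big)j^2 .$$
This contradicts (27) when $p\le p_3$, for a small absolute constant $p_3$.

So every nonconstant marginal $f_i$ takes values in $[0,\gamma]\cup[1-\gamma,1]$, and hence
$$\operatorname{Var}f_i=\alpha(1-\alpha)-\mathbb E[f_i(1-f_i)]>\alpha(1-\alpha)/2 .$$
As $W_1\le\alpha(1-\alpha)$, at most one marginal is nonconstant. Since $f$ is increasing, it is a dictator, and $\mathcal G=0$. This is a contradiction.

Fix any positive $c_0<\min(\alpha_0,\rho_1,p_3)$. **This completes the proof of Theorem 3.** ∎

### Step 5. Proof of Theorem 1

The cases $\rho\in\{0,1\}$ are immediate, so let $0<\rho<1$. Let $A_1,\dots,A_q$ be the level sets of $f$, with measures $\alpha_1',\dots,\alpha_q'$. Then
$$I(f(X);Y)=\sum_k\operatorname{Ent}T_\rho1_{A_k}.$$
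Put $\mathcal I=\Psi-\Phi$. Since $\rho/a=p(e^{\ell(a)}-1)$, formula (1) gives
$$\mathcal I''=2p(\ell-\sinh\ell)<0.$$
Let $\mathcal T$ be the tangent line to $\mathcal I$ at $1/q$. We claim that every set $A$ of measure $\alpha$ satisfies
$$\operatorname{Ent}T_\rho1_A\le\mathcal T(\alpha).\tag{28}$$

If $\min(\alpha,\rho)\le c_0$, this follows from Theorem 2 and concavity. Otherwise $q\ge q_0$, where we choose $q_0$ with $\log q_0>1+1/c_0+\log(1/c_0)$. Since $|J'|\le1$,
$$\mathcal I'(1/q)\ge\rho(\log q-1)-1>\rho\log(1/\alpha).$$
As $\mathcal T(0)\ge0$, Shearer's inequality (2) gives (28), with strict inequality.

Summing (28) over the level sets gives $I(f(X);Y)\le q\,\mathcal I(1/q)$, which is the stated bound.

On a finite space, equality forces every $A_k$ to have measure $1/q$ and, by Theorem 2, to be a dictator set. These sets are disjoint and have positive measure, so they all depend on the same coordinate. Conversely, every such partition attains the bound. ∎
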